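# All Eigenvalue Correlation Functions of Doubly Correlated Complex Wishart Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complex Gaussian matrix with density proportional to $\exp(-\mathrm{Tr}\,AMBM^\dagger)$, where $A$ and $B$ are positive definite matrices of any sizes. We compute every $k$-point correlation function of the eigenvalues of $M^\dagger M$ as a finite sum of $(k-1)$-dimensional integrals of elementary functions. We also decide when these functions come from a kernel. The eigenvalues form a determinantal process exactly when $A$ or $B$ is a multiple of the identity. Otherwise, if $M$ has at least three rows and three columns, they form a Pfaffian process exactly when $A$ and $B$ each have two distinct eigenvalues, and in that case we give the kernel.

---

Wishart's sample covariance matrices [1] are the oldest ensemble of random matrix theory. The version with correlations along both rows and columns is a standard model for spatio-temporal data and multi-antenna channels. For complex entries, Simon and Moustakas [2] expressed $\langle\det(M^\dagger M-z)^\nu\rangle$ as a determinant and deduced the exact eigenvalue density.

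Later work gave the joint density as a multiple infinite series [3], the law of the largest eigenvalue [4,5], the law of the smallest for square $M$ [5], and a second formula for the density, together with a fourfold integral for real entries [6]. When $A$ or $B$ is scalar the eigenvalues form a biorthogonal ensemble [5,7], so all their correlations are known. In general, as Forrester remarked [5], the joint density does not seem to be a determinant, and to our knowledge no closed form has been given even for the two-point function. Here we extend the density formula of Ref. [2] to correlation functions of every order, and we find all cases in which they are determinants or Pfaffians. Our starting tools are borrowed: the spherical transform as used by Kieburg and Kösters [8], and the shifts of its argument used by Gorin and Sun and by Ahn to obtain joint moments [9].

Let $M$ be $N\times n$ with $n\le N$, and put $d=N-n$. Thus $M=A^{-1/2}ZB^{-1/2}$, where $Z$ has independent standard complex Gaussian entries. Write $a_r$ and $b_t$ for the eigenvalues of $A$ and $B$, and $\lambda_1,\dots,\lambda_n$ for those of $M^\dagger M$. The correlation functions are
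$$R_k(x_1,\dots,x_k)=\Big\langle\sum_{r_1,\dots,r_k\ \rm distinct}\ \prod_{m=1}^k\delta(x_m-\lambda_{r_m})\Big\rangle .$$
So $R_1$ is the density of Ref. [2], $R_n/n!$ is the joint density, and $R_k=0$ for $k>n$. Together they give every multiplicative average, including products of several powers of characteristic polynomials:
$$\Big\langle\prod_r f(\lambda_r)\Big\rangle=\sum_{k=0}^n\frac1{k!}\int R_k(x)\prod_m\big(f(x_m)-1\big)\,\mathrm dx .\tag{1}$$

We write $\Delta(x)=\prod_{l<m}(x_m-x_l)$, and $e_j$ for the elementary symmetric polynomials. Let $\chi_{(\kappa|j)}(X)$ be the Schur polynomial of the hook partition $(\kappa+1,1^j)$ in the eigenvalues of $X$. If $X$ has size $L$ and simple eigenvalues $\xi_r$, then
$$\chi_{(\kappa|j)}(X)=\sum_r\xi_r^{\kappa}H_{rj}(X),\qquad H_{rj}(X)=\frac{\xi_r^{L}\,e_j(\{\xi_{r'}\}_{r'\ne r})}{\prod_{r'\ne r}(\xi_r-\xi_{r'})}.\tag{2}$$
Below, $I=\{i_1<\dots<i_k\}$ runs over the $k$-element subsets of $\{0,\dots,n-1\}$, and
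$$W_I(x)=\det\big[(n-1-i_l)!\,(-x_m)^{i_l}\big]_{l,m=1}^k .$$

**(I)** *For all positive definite $A,B$, all $1\le k\le n$ and all $x_m>0$,*
$$R_k(x)=\sum_I W_I(x)\!\!\sum_{0\le\kappa_1<\dots<\kappa_k}\!\!\frac{\det[\chi_{(\kappa_m|i_l+d)}(A)]\,\det[\chi_{(\kappa_m+d|i_l)}(B)]}{\det[(\kappa_m+i_l+d+1)^{-1}]}\,\det\!\Big[\frac{(-1)^{\kappa_l}x_m^{\kappa_l+d}}{(N+\kappa_l)!}\Big].\tag{3}$$
*The series converges absolutely and sums to*
$$R_k(x)=\frac{\Delta(\log x)}{\prod_{j=1}^{k-1}j!}\sum_I\frac{W_I(x)}{\Delta(I)}\int_{U(k)}\mathcal D\big(\Phi^I(y_1),\dots,\Phi^I(y_k)\big)\,\mathrm dU .\tag{4}$$

Here $\mathrm dU$ is normalized Haar measure and $y_m=\prod_l x_l^{|U_{ml}|^2}$. The mixed discriminant is
$$\mathcal D(X_1,\dots,X_k)=\frac1{k!}\sum_{\sigma,\tau\in S_k}\mathrm{sgn}(\sigma\tau)\prod_m(X_m)_{\sigma(m)\tau(m)},$$
and $\Phi^I$ is the $k\times k$ matrix
$$\Phi^I_{ll'}(y)=\sum_{\kappa\ge0}\frac{(-1)^\kappa y^{\kappa+d}}{(N+\kappa)!}\,\chi_{(\kappa|i_l+d)}(A)\,\chi_{(\kappa+d|i_{l'})}(B)\prod_{i\in I}(\kappa+i+d+1).$$
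Its entries are elementary. For simple spectra, Eq. (2) gives
$$\Phi^I_{ll'}(y)=\sum_{r,t}H_{r,i_l+d}(A)\,H_{t,i_{l'}}(B)\,(b_ty)^d\,E_I(a_rb_ty),$$
$$E_I(z)=\prod_{i\in I}(z\partial_z+i+d+1)\ \frac{e^{-z}-\sum_{j<N}(-z)^j/j!}{(-z)^N}.$$
Repeated eigenvalues only introduce derivatives in $a_r$ and $b_t$.

For distinct $x_m$, the vector $\log y$ has a piecewise polynomial density on a polytope of dimension $k-1$ [10]. So Eq. (4) needs $k-1$ integrations, however large $N$ and $n$ are. For $k=1$ it is a finite formula for the density. For $k=n$ there is only one $I$, and it is a closed form for the joint density. For $k=2$ the variable $|U_{11}|^2$ is uniform, and
$$R_2(x_1,x_2)=\sum_{0\le i<j<n}\frac{W_{\{i,j\}}(x)}{j-i}\int_{x_1}^{x_2}\mathcal D\big(\Phi^{\{i,j\}}(y),\Phi^{\{i,j\}}(x_1x_2/y)\big)\frac{\mathrm dy}y .$$

One would prefer a single determinant or Pfaffian. Call the process *determinantal* if some measurable kernel gives $R_k=\det[K(x_l,x_m)]$ almost everywhere for all $k\geq1$. Call it *Pfaffian* if $R_k=\mathrm{Pf}[\mathbb K(x_l,x_m)]$ in the same sense, with a $2\times2$ kernel obeying $\mathbb K(y,x)=-\mathbb K(x,y)^T$. Nothing else is assumed of the kernels. Let $\#A$ and $\#B$ be the numbers of distinct eigenvalues.

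**(II)** *The process is determinantal if and only if $\#A=1$ or $\#B=1$. It is Pfaffian if and only if it is determinantal, or $n=2$, or $\#A=\#B=2$.*

The proof also shows that outside the determinantal case $R_2$ is not a finite sum of products $f(x_1)g(x_2)$. Hence, unlike the density, it is not a finite combination of powers and exponentials of its arguments. We do not claim that $k-1$ integrations is the minimum for every $k$.

To state the kernel when $\#A=\#B=2$, let $a_1,a_2$ be the distinct eigenvalues of $A$, with multiplicities $N_1,N_2$. Let $b_1,b_2$ be those of $B$, with multiplicities $n_1,n_2$. Consider the functions
$$\omega(x)=P_1(x)e^{-a_1x}+P_2(x)e^{-a_2x}=O(x^d)\quad(x\to0),$$
with polynomials $P_i$, and put $\deg\omega=\max_i(\deg P_i-N_i)$. Let $\omega_1\neq0$ have least degree. Let $\omega_2$ have least degree among those not obtained from $\omega_1$ by a polynomial in $x\partial_x$. Put $p_i=\max(0,-\deg\omega_i)$. For square $M$ one can simply take $\omega_i=e^{-a_ix}$ and $p_i=N_i$. Define
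$$\epsilon(x,x')=\int_{b_2}^{b_1}\Big[\omega_1(xz)\,\omega_2\Big(\frac{x'b_1b_2}{z}\Big)-\omega_2(xz)\,\omega_1\Big(\frac{x'b_1b_2}{z}\Big)\Big]\frac{\mathrm dz}z .$$
Let $h(x)$ be the row vector, possibly empty, with entries $(x\partial_x)^e\omega_i(b_jx)$ for $i,j\in\{1,2\}$ and $0\le e<p_i+n_j-n$.

**(III)** *If $\#A=\#B=2$, then for some constant $C$,*
$$R_n(\lambda)=C\,\Delta(\lambda)\,\mathrm{Pf}\begin{pmatrix}\epsilon(\lambda_l,\lambda_m)&h(\lambda_l)\\-h(\lambda_m)^T&0\end{pmatrix}.\tag{5}$$
*Moreover $\langle\prod_rf(\lambda_r)\rangle=\mathrm{Pf}\,\Omega[f]/\mathrm{Pf}\,\Omega[1]$, where, for $0\le i,j<n$,*
$$\Omega[f]=\begin{pmatrix}\iint x^if(x)\epsilon(x,y)f(y)y^j\,\mathrm dx\,\mathrm dy&\int x^if(x)h(x)\,\mathrm dx\\-\int y^jf(y)h(y)^T\mathrm dy&0\end{pmatrix}.$$
*The process is Pfaffian. With $\Omega=\Omega[1]$, its kernel is*
$$\mathbb K(x,y)=-\begin{pmatrix}\phi(x)^T\Omega^{-1}\phi(y)&\phi(x)^T\Omega^{-1}\psi(y)\\ \psi(x)^T\Omega^{-1}\phi(y)&\psi(x)^T\Omega^{-1}\psi(y)+\epsilon(x,y)\end{pmatrix}.\tag{6}$$
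Here $\phi(x)=(1,x,\dots,x^{n-1},0,\dots,0)^T$. The vector $\psi(x)$ lists $\int\epsilon(x,y)y^j\mathrm dy$ for $0\le j<n$, followed by the entries of $h(x)$.

We prove (I), then (III), then (II).

By the singular value decomposition, $R_n$ is a constant times $\Delta(\lambda)^2\prod_r\lambda_r^d$ times an angular average of $\exp(-\mathrm{Tr}\,AMBM^\dagger)$. This average is positive, continuous, and at most $\exp(-a_{\min}b_{\min}\sum_r\lambda_r)$. So each $R_k$ is continuous and decays exponentially, and $R_n>0$ at distinct positive points. The Mellin transform
$$F(s)=\int\frac{R_n(\lambda)}{\Delta(\lambda)}\prod_{m=1}^n\lambda_m^{s_m}\,\mathrm d\lambda=\Big\langle\frac{\det[\lambda_r^{s_m}]}{\Delta(\lambda)}\Big\rangle$$
is analytic for $\mathrm{Re}\,s_m>-1$ and continuous in $A$ and $B$.

For a positive definite $X$ of size $L$, let $\Pi$ be the characteristic polynomial of $X^{-1}$. The polynomial that interpolates $t^s$ at the roots $\alpha$ of $\Pi$, counted with multiplicity, is
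$$\sum_{j=0}^{L-1}c_j(X;s)\,t^j=\sum_\alpha\operatorname*{Res}_{z=\alpha}\frac{z^s\,\Pi(t)}{(t-z)\Pi(z)} .\tag{7}$$
Its coefficients are continuous in $X$ and satisfy
$$c_j(X;l)=\delta_{jl}\quad(0\le l<L),\qquad c_j(X;-1-\kappa)=(-1)^j\chi_{(\kappa|j)}(X)\quad(\kappa\ge0).\tag{8}$$
The second identity is Lagrange's formula compared with Eq. (2). For $0\le j<n$ put
$$u_j(s)=c_{j+d}(A;s+d),\qquad v_j(s)=c_j(B;s).$$
Then $u_j(l)=v_j(l)=\delta_{jl}$ for $0\le l<n$, and every $u_j$ vanishes at $s=-1,\dots,-d$. We claim that
$$F(s)=\frac{\det[u_j(s_m)]\,\det[v_j(s_m)]}{\Delta(s)}\prod_{m=1}^n\Gamma(s_m+1).\tag{9}$$

By continuity we may assume simple spectra. We use two published facts. First, for an $n\times n$ positive definite $X$ with eigenvalues $\xi_r$, the Gelfand–Naimark spherical function
$$\varphi_s(X)=\frac{\Delta(0,\dots,n-1)\det[\xi_r^{s_m}]}{\Delta(s)\Delta(\xi)}$$
satisfies $\int\varphi_s(Y^{1/2}UXU^\dagger Y^{1/2})\,\mathrm dU=\varphi_s(X)\varphi_s(Y)$ for all complex $s$ [8]. Second, the unitarily invariant matrix $Z^\dagger A^{-1}Z$ has eigenvalue density proportional to $\Delta(\mu)\det[e^{-a_r\mu_m}\,|\,a_r^{\,l}]$, where $0\le l<d$ labels the last $d$ columns [3,5].

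Since $M^\dagger M=B^{-1/2}Z^\dagger A^{-1}ZB^{-1/2}$, these facts give
$$F(s)=\varphi_s(B^{-1})\Big\langle\frac{\det[\mu_r^{s_m}]}{\Delta(\mu)}\Big\rangle\ \propto\ \frac{\det[v_j(s_m)]}{\Delta(s)}\,\det\big[\Gamma(s_m+1)a_r^{-s_m-1}\,\big|\,a_r^{\,l}\big].$$
Multiply row $r$ of the last determinant by $a_r^{1-d}$. Apart from the Gamma factors, its columns become $a_r^{-s_m-d}$ and $a_r^{-l}$, with $0\le l<d$. By Eq. (7), it is therefore a constant times $\det[u_j(s_m)]\prod_m\Gamma(s_m+1)$. Both sides of Eq. (9) equal one at $s=(0,\dots,n-1)$, which fixes the constant.

Next let $\widehat R_k(w)=\int R_k(x)\prod_m x_m^{w_m}\mathrm dx$. Multiply the permutation expansion of $\Delta(\lambda)$ by $\sum\prod_m\lambda_{r_m}^{w_m}$, summed over distinct $r_m$. This shows that $\widehat R_k(w)$ is a sum over ordered $k$-tuples $i$ of distinct elements of $\{0,\dots,n-1\}$. The summand is $F$ at the point obtained from $(0,\dots,n-1)$ by replacing each $i_m$ by $s_m=i_m+w_m$.

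At that point both determinants in Eq. (9) reduce to $k\times k$ minors. With $\pi(s)=s(s-1)\cdots(s-n+1)$, Lagrange interpolation shows that the replacement multiplies the Vandermonde determinant by $\det[\pi(s_m)/((s_m-i_l)\pi'(i_l))]$. Hence
$$\widehat R_k(w)=\sum_i\frac{\det[u_{i_l}(s_m)]\,\det[v_{i_l}(s_m)]}{\det[(s_m-i_l)^{-1}]}\prod_{m=1}^k(-1)^{n-1-i_m}(n-1-i_m)!\,\Gamma(s_m-n+1).\tag{10}$$

To invert this, note from Eq. (9) that each summand is $\prod_m\Gamma(s_m+1)$ times an entire function of $s_1,\dots,s_k$. That function is bounded by $C^{1+\sum|\mathrm{Re}\,s_m|}(1+|s|)^C$. Indeed, the numerator in Eq. (9) has such a bound, and the maximum principle preserves it under division by each factor $s_l-s_m$. Also
$$|\Gamma(\tfrac12-J+\mathrm it)|\le\frac{2\,|\Gamma(\tfrac12+\mathrm it)|}{(J-1)!}\qquad(J=1,2,\dots).$$
Thus Mellin inversion applies, all contours can be moved to $-\infty$, and the sum of residues converges absolutely.

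The zeros of the $u_j$ cancel the poles at $-1,\dots,-d$. This leaves $s_m=-1-d-\kappa_m$ with $\kappa_m\ge0$, and antisymmetry removes the terms with two equal $\kappa_m$. At such a pole, $\Gamma(s_m-n+1)$ has residue $(-1)^{N+\kappa_m}/(N+\kappa_m)!$, and $x_m^{-w_m-1}=x_m^{i_m+\kappa_m+d}$. By Eq. (8),
$$u_i(-1-d-\kappa)=(-1)^{i+d}\chi_{(\kappa|i+d)}(A),\qquad v_i(-1-d-\kappa)=(-1)^i\chi_{(\kappa+d|i)}(B).$$
The denominator contributes $(-1)^k$, so the total sign is $\prod_m(-1)^{i_m+\kappa_m}$. The ratio of three determinants is antisymmetric in the $i$'s and in the $\kappa$'s. Summing over the orderings of both gives Eq. (3).

To sum the series, use Cauchy's determinant and the Harish-Chandra–Itzykson–Zuber integral [11]:
$$\det\Big[\frac1{\kappa_m+i_l+d+1}\Big]=\frac{\Delta(\kappa)\Delta(I)}{\prod_{l,m}(\kappa_m+i_l+d+1)},\qquad
\frac{\det[x_m^{\kappa_l}]}{\Delta(\kappa)}=\frac{\Delta(\log x)}{\prod_{j=1}^{k-1}j!}\int_{U(k)}\prod_my_m^{\kappa_m}\,\mathrm dU .$$
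Note also that $\prod_m x_m=\prod_m y_m$. After these substitutions the summand in Eq. (3) is symmetric in $\kappa$ and vanishes when two $\kappa_m$ coincide. The ordered sum is therefore $1/k!$ times the unrestricted sum. Expanding the two remaining determinants makes this sum factor over $m$, which gives Eq. (4) and proves (I).

We turn to (III). The Mellin transform of $\omega=P_1e^{-a_1x}+P_2e^{-a_2x}$ has the form $\Gamma(s+1)f(s)$, where $f=\tilde P_1(s)a_1^{-s}+\tilde P_2(s)a_2^{-s}$ and $\deg\tilde P_i=\deg P_i$. The operator $x\partial_x$ becomes multiplication by $-s-1$. The condition $\omega=O(x^d)$ becomes $f(-1)=\dots=f(-d)=0$. By Eqs. (7) and (8), the $u_j$ form a basis of those $f$ of negative degree that meet this condition.

Let $f_1,f_2$ correspond to $\omega_1,\omega_2$. We apply the standard reduction of polynomial vectors [12]. The leading vector of $f$ consists of the coefficients of $s^{N_i+\deg f}$ in $\tilde P_i$. The leading vectors of $f_1$ and $f_2$ are independent, since otherwise subtracting a polynomial multiple of $f_1$ would lower $\deg f_2$. So any $f$ with $\deg f\geq\deg f_2$ can be lowered by subtracting multiples of $f_1$ and $f_2$. Any $f$ of smaller degree is a polynomial multiple of $f_1$. Hence the functions $s^ef_i$ with $0\le e<p_i$ form a basis of the span of the $u_j$, and $p_1+p_2=n$. Likewise the $v_j$ span the same space as $s^eg_j$, where $g_j=b_j^{-s}$ and $0\le e<n_j$.

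The identity in the Appendix now turns Eq. (9) into a constant times $\prod_m\Gamma(s_m+1)$ times a bordered Pfaffian. Its entries are
$$\frac{[f_1(s)f_2(t)-f_2(s)f_1(t)]\,[b_1^{-s}b_2^{-t}-b_2^{-s}b_1^{-t}]}{t-s}$$
and its borders are $s^ef_ig_j$. Multiplied by $\Gamma(s+1)\Gamma(t+1)$, this entry is the double Mellin transform of $b_1b_2\,\epsilon$. Multiplied by $\Gamma(s+1)$, the borders are the transforms of the entries of $h$, up to an invertible change of basis. A Pfaffian is linear in each of its indices, so uniqueness of the Mellin transform gives Eq. (5).

By antisymmetry,
$$\Big\langle\prod_rf(\lambda_r)\Big\rangle=\int\frac{R_n(\lambda)}{\Delta(\lambda)}\prod_m\lambda_m^{m-1}f(\lambda_m)\,\mathrm d\lambda=C\,\mathrm{Pf}\,\Omega[f].$$
In particular $C\,\mathrm{Pf}\,\Omega=1$. The kernel follows by the method of Tracy and Widom and of Rains [13]. Take $f=1+\sum_{m=1}^kt_m\delta_{x_m}$, as a limit of continuous functions. Then $\Omega[f]=\Omega+YQY^T$, where $Y$ has columns $\phi(x_m),\psi(x_m)$ and $Q$ has $2\times2$ blocks
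$$Q_{lm}=\begin{pmatrix}t_lt_m\epsilon(x_l,x_m)&t_m\delta_{lm}\\-t_m\delta_{lm}&0\end{pmatrix},\qquad (Q^{-1})_{lm}=\begin{pmatrix}0&-\delta_{lm}/t_m\\ \delta_{lm}/t_m&\epsilon(x_l,x_m)\end{pmatrix}.$$
Taking the two Schur complements in $\left(\begin{smallmatrix}\Omega&Y\\-Y^T&Q^{-1}\end{smallmatrix}\right)$ gives
$$\frac{\mathrm{Pf}\,\Omega[f]}{\mathrm{Pf}\,\Omega}=t_1\cdots t_k\,\mathrm{Pf}\big(-Q^{-1}-Y^T\Omega^{-1}Y\big).$$
The coefficient of $t_1\cdots t_k$ is $\mathrm{Pf}[\mathbb K(x_l,x_m)]$ with the kernel (6). By Eq. (1) it is also $R_k(x)$. This proves (III).

The "if" parts of (II) now follow. If $A$ or $B$ is scalar, one determinant in Eq. (9) is $\Delta(s)$ times a product of one-variable factors. Then $R_n/\Delta$ is a determinant of one-variable functions, so the process is determinantal [7]. A determinantal process is Pfaffian, with off-diagonal entries $K(x,y)$ and $-K(y,x)$. For $n=2$, Eq. (5) holds with $\epsilon=R_2/\Delta$ and no border, and the derivation of Eq. (6) is unchanged. The remaining case is (III).

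For the "only if" parts we need a notion of rank. A function or array with $k=2$ or $3$ arguments has *rank at most $r$* if it is a sum of $r$ terms, each a function of one argument times a function of the others. For $k=3$ this is Tao's slice rank. We use three facts about it [14].

- Linear maps applied to the separate arguments do not increase the rank.
- The arrays of a given format with rank at most $r$ form an algebraic variety, and hence a closed set.
- A diagonal array with $L$ nonzero entries has rank $L$.

We show that a kernel forces $R_2$ or $R_3$ to have finite rank, and that Eq. (10) forbids this. (A different obstruction to Pfaffian kernels, for $p$-adic ensembles, appears in Ref. [15].)

Suppose that a kernel exists. For almost every choice of points, its matrix on $n$ points is invertible and its matrix on more than $n$ points is singular. By Fubini's theorem we can fix a set $T$ of $n$ points such that this holds for the subsets of $T\cup\{x,y,z\}$, for almost all $x,y,z$.

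In the determinantal case, suppose that the matrix on $T\cup\{x,y\}$ has rank $n+1$. Its adjugate is then $\xi\zeta^T$, with nonzero right and left null vectors $\xi,\zeta$. The diagonal of the adjugate is zero. Neither vector can vanish at two points, because the matrix on the other $n$ points is invertible. Since $n+2\ge3$, some diagonal entry of $\xi\zeta^T$ is nonzero, a contradiction. The rank is therefore $n$, and on $\{x,y\}$ the kernel equals $K(\cdot,T)K(T,T)^{-1}K(T,\cdot)$. Thus $R_2$ agrees almost everywhere with a function of finite rank.

In the Pfaffian case let $n\ge2$. The skew matrix on $\mathcal Y=T\cup\{x,y,z\}$ has a null space $\mathcal N$ of even positive dimension. Suppose that this dimension is two. If $\mathcal N$ projected onto the two coordinates of a point $p$, the matrix on $\mathcal Y\setminus\{p\}$ would be invertible, which it is not. So the component at $p$ of $\xi\in\mathcal N$ is $\ell_p(\xi)\theta_p$, for some linear form $\ell_p$ and some vector $\theta_p\ne0$.

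Take any three points $p,q,r$ of $\mathcal Y$, and let $S$ be the $6\times6$ Schur complement on them. The space $\mathcal N$ projects isomorphically onto the null space of $S$, so $\ell_p,\ell_q,\ell_r$ cannot lie on one line. The diagonal blocks of $S$ vanish because $R_{n+1}=0$. Therefore
$$S_{pq}\theta_q\,\ell_q+S_{pr}\theta_r\,\ell_r=0,$$
and similarly after permuting the points. If the three forms were pairwise independent, each of $\theta_p,\theta_q,\theta_r$, padded with zeros, would be a null vector of $S$. That is impossible in dimension two. But among $n+3\ge5$ forms on a plane, some three are pairwise independent or lie on one line. Hence $\dim\mathcal N\ge4$.

It follows that the Schur complement $S$ on $\{x,y,z\}$ has matrix rank at most two. On these points $\mathbb K=\mathbb F+S$, where $\mathbb F=\mathbb K(\cdot,T)\mathbb K(T,T)^{-1}\mathbb K(T,\cdot)$. In the expansion of $\mathrm{Pf}(\mathbb F+S)$, all Pfaffian minors of $S$ of order four or six vanish. Each surviving term contains at most one entry of $S$, which depends on at most two variables. The entries of $\mathbb F$ are finite sums of products of one-variable functions. Thus $R_3$ agrees almost everywhere with a function of finite rank.

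It remains to exclude finite rank in two situations:

- $k=2$ and $\#A,\#B\ge2$;
- $k=3$, $n\ge3$, $\#A,\#B\ge2$ and $\max(\#A,\#B)\ge3$.

Suppose the rank is at most $r$. By continuity and closedness, the values of $R_k$ on every finite product grid form an array of rank at most $r$. Passing to limits of Riemann sums shows the same for $\widehat R_k$. By Eqs. (7) and (10),
$$\frac{\widehat R_k(w)}{\prod_m\Gamma(w_m+1)}=\sum_\gamma\gamma_1^{w_1}\cdots\gamma_k^{w_k}\,\varrho_\gamma(w).\tag{11}$$
Here each $\gamma_m$ is a product $\alpha\beta$ of eigenvalues of $A^{-1}$ and $B^{-1}$, and the $\varrho_\gamma$ are rational.

Each $\varrho_\gamma$ also has rank at most $r$ on every grid avoiding the poles. To see this, insert the array (11) into any polynomial equation of the rank-$r$ variety, treating the grid coordinates as variables. The result is a vanishing sum of distinct exponentials with rational coefficients, so every coefficient vanishes. The equation therefore survives when the exponents are replaced by independent variables $\tau$. So $\sum_\gamma\prod_m\gamma_m^{\tau_m}\varrho_\gamma(w)$ has rank at most $r$ on grids of pairs $(\tau_m,w_m)$. Linear combinations in each $\tau_m$ now isolate $\varrho_\gamma$.

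We next find a $\varrho_\gamma$ with a strong pole. Fix $i=(0,n-1)$ if $k=2$, and $i=(0,1,n-1)$ if $k=3$. Write $u_j(s)=\sum_\alpha\alpha^su_j^\alpha(s)$ with polynomials $u_j^\alpha$, and set
$$\mathcal U_{\alpha_1\dots\alpha_k}(s)=\det[u_{i_l}^{\alpha_m}(s_m)].$$
Define $\mathcal V_{\beta_1\dots\beta_k}$ from the $v_j$ in the same way. Evaluate these at $s_m=\sigma+m\eta$, with $\sigma$ generic and $\eta\to0$. They are $O(\eta)$ whenever two subscripts coincide. We claim two more precise statements, for $\mathcal U$ and equally for $\mathcal V$.

(a) If the subscripts are distinct, the limit is nonzero.

(b) If $k=3$ and exactly two subscripts equal a repeated eigenvalue, the order is exactly $\eta$.

A root $\alpha$ of multiplicity $\mu$ contributes to Eq. (7) the term
$$\alpha^s\sum_{e=1}^\mu\pi_e(s)\frac{\Pi(t)}{(t-\alpha)^e},\qquad\deg\pi_e=\mu-e .$$
In case (a), the top coefficient in $\sigma$ of the limit is a nonzero multiple of a minor of the coefficients of the $k$ polynomials $\Pi/(t-\alpha_m)$. In case (b), the same holds for the coefficient of $\eta$, with the polynomials $\Pi/(t-\alpha)$, $\Pi/(t-\alpha)^2$ and $\Pi/(t-\alpha')$. This is because the top term comes from the nonzero Wronskian of $\pi_1$ and $\pi_2$.

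In both cases the $k$ polynomials span the same space as $\tilde\Pi,t\tilde\Pi,\dots,t^{k-1}\tilde\Pi$, where $\tilde\Pi=\Pi/\prod_m(t-\alpha_m)$. The minor is taken at the powers $t^{i_l+d}$ for $A$, and $t^{i_l}$ for $B$. Up to a nonzero factor it is $e_{n-2}$ if $k=2$, and $e_{n-3}^2-e_{n-2}e_{n-4}$ if $k=3$, evaluated at the roots of $\tilde\Pi$. These are the Schur polynomials of $(1^{n-2})$ and $(2^{n-3})$ in at least $n-k$ positive variables, so they are positive. This proves (a) and (b).

By Cauchy's formula, the contribution of $i$ to $\varrho_\gamma$ is
$$\frac1{\Delta(s_1,\dots,s_k)}\sum_{\alpha_m\beta_m=\gamma_m}\mathcal U_{\alpha_1\dots\alpha_k}(s)\,\mathcal V_{\beta_1\dots\beta_k}(s),\tag{12}$$
times one-variable factors that are finite and nonzero away from the integers. Choose $\gamma_1=\alpha_{\max}\beta_{\max}$ and $\gamma_k=\alpha_{\min}\beta_{\min}$. Each has only one factorization. There are three cases.

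1. If $k=2$, then by (a) the expression (12) has exact order $\eta^{-1}$.

2. If $k=3$ and $\#A,\#B\ge3$, let $\gamma_2$ be the product of the second largest $\alpha$ and the second largest $\beta$. Any other factorization of $\gamma_2$ uses $\alpha_{\max}$ or $\beta_{\max}$, and so contributes $O(\eta)$ to the sum. By (a), the exact order of (12) is $\eta^{-3}$.

3. If $k=3$ and, say, $\#B=2$ and $\#A\ge3$, then $B$ has a repeated eigenvalue. Reversing the order if necessary, assume that $\beta_{\max}$ is repeated. Let $\gamma_2$ be $\beta_{\max}$ times the second largest $\alpha$. The only other possible factorization is $\alpha_{\max}\beta_{\min}$, which contributes $O(\eta^2)$ to the sum. By (a) and (b), the exact order of (12) is $\eta^{-2}$. The case $\#A=2$, $\#B\geq3$ is the same.

Thus (12) has exact order $\eta^{-q}$ for some $q\ge k-1$.

No other tuple $i'$ in Eq. (10) can cancel this pole. Since $i$ contains both $0$ and $n-1$, the vector $i'-i$ is not constant. At the same $w$, at most $k-2$ factors of the Vandermonde denominator belonging to $i'$ therefore tend to zero.

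Finally, choose $L$ generic numbers $\sigma_1,\dots,\sigma_L$, with neither they nor their differences integers. Evaluate $\eta^q\varrho_\gamma$ on the grid
$$w_m\in\{\sigma_g-i_m+m\eta:\ 1\le g\le L\}.$$
As $\eta\to0$, the diagonal entries tend to nonzero limits. Every other entry has at most $k-2$ vanishing factors in each denominator, and so tends to zero. The limit is a diagonal array of rank $L$. Closedness gives $L\le r$ for every $L$, a contradiction. This completes the proof of (II).

*Appendix: A bordered Okada identity.* Let $p_1+p_2=n_1+n_2=n$, with all four numbers nonnegative, and put $\delta_{ij}=p_i+n_j-n$. Take variables $s_m$ and vectors $f^m,g^m\in\mathbb C^2$ for $1\le m\le n$. Let $V(f)$ be the determinant whose $m$th row lists $s_m^ef_i^m$ for $0\le e<p_i$. Let $V'(g)$ be the one whose $m$th row lists $s_m^eg_j^m$ for $0\le e<n_j$. Then
$$\frac{V(f)\,V'(g)}{\Delta(s)}=\pm\,\mathrm{Pf}\begin{pmatrix}\mathcal E&\mathcal H\\-\mathcal H^T&0\end{pmatrix},\qquad\mathcal E_{lm}=\frac{\det(f^l,f^m)\det(g^l,g^m)}{s_m-s_l}.$$
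Here $\mathcal E_{mm}=0$, the $m$th row of $\mathcal H$ lists $s_m^ef_i^mg_j^m$ for $0\le e<\delta_{ij}$, and the sign is constant. The case without a border is due to Okada, and related extensions are given by Ishikawa, Okada, Tagawa and Zeng [16].

Both sides are linear in each $f^m$ and each $g^m$, so we may take these to be coordinate vectors. Let $S_{ij}$ be the set of $m$ for which $f^m$ is the $i$th and $g^m$ the $j$th coordinate vector. Note that $\delta_{22}=-\delta_{11}$ and $\delta_{21}=-\delta_{12}$. Both sides vanish unless
$$|S_{11}|-|S_{22}|=\delta_{11},\qquad|S_{12}|-|S_{21}|=\delta_{12}.$$
When these conditions hold, the left side factors into Vandermonde determinants, and the right side into two Cauchy–Vandermonde determinants. Up to sign, both equal
$$\frac{\prod_{i,j}\Delta\big((s_m)_{m\in S_{ij}}\big)}{\prod_{l\in S_{11},\,m\in S_{22}}(s_l-s_m)\ \prod_{l\in S_{12},\,m\in S_{21}}(s_l-s_m)} .$$
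Both sides are antisymmetric under relabeling, so their relative sign depends only on $|S_{22}|$.

To compare two consecutive admissible values of $|S_{22}|$, take an admissible choice with $1\in S_{11}$ and $2\in S_{22}$. Change it by setting $f^1=f^2=(1,1)$. By linearity each side becomes a sum of two nonzero terms: the original one, and the one with $1\in S_{21}$ and $2\in S_{12}$. Each term has a pole at $s_1=s_2$. Neither side has such a pole, because two rows of $V(f)$ coincide there and $\mathcal E_{12}=0$. The two relative signs must therefore agree, which proves the identity.

---

[1] J. Wishart, Biometrika **20A**, 32 (1928).

[2] S. H. Simon and A. L. Moustakas, Phys. Rev. E **69**, 065101(R) (2004).

[3] S. H. Simon, A. L. Moustakas and L. Marinelli, IEEE Trans. Inf. Theory **52**, 5336 (2006).

[4] M. R. McKay, A. J. Grant and I. B. Collings, IEEE Trans. Commun. **55**, 497 (2007).

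[5] P. J. Forrester, *Eigenvalue distributions for some correlated complex sample covariance matrices*, arXiv:math-ph/0602001.

[6] D. Waltner, T. Wirtz and T. Guhr, *Eigenvalue density of the doubly correlated Wishart model: exact results*, arXiv:1412.3092.

[7] A. Borodin, Nucl. Phys. B **536**, 704 (1998).

[8] M. Kieburg and H. Kösters, *Products of random matrices from polynomial ensembles*, arXiv:1601.03724, Sec. 2.2; S. Helgason, *Groups and Geometric Analysis*, Ch. IV.

[9] V. Gorin and Y. Sun, *Gaussian fluctuations for products of random matrices*, Amer. J. Math. **144** (2022); A. Ahn, arXiv:2201.11809, Sec. 2.

[10] J. J. Duistermaat and G. J. Heckman, Invent. Math. **69**, 259 (1982).

[11] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[12] G. D. Forney, SIAM J. Control **13**, 493 (1975).

[13] C. A. Tracy and H. Widom, J. Stat. Phys. **92**, 809 (1998); E. M. Rains, arXiv:math/0006097.

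[14] T. Tao, *A symmetric formulation of the Croot–Lev–Pach–Ellenberg–Gijswijt capset bound*, and W. Sawin and T. Tao, *Notes on the "slice rank" of tensors*, What's New (2016); J. Blasiak et al., Discrete Analysis 2017:3.

[15] *Determinantal and Pfaffian representations of p-adic eigenvalue correlations*, arXiv:2612.49314.

[16] S. Okada, J. Algebra **205**, 337 (1998); M. Ishikawa, S. Okada, H. Tagawa and J. Zeng, arXiv:math/0411280.
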